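\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{A short proof of Ozawa's Kurosh type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\hk}{{\mathcal K}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}
\begin{abstract}
We give a short and self-contained proof of Ozawa's Kurosh type theorem
for free products of finite factors, with no exactness assumption.
The proof examines the word length of the powers of a single unitary.
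It needs neither $C^*$-algebraic approximation, nor malleability,
nor the intertwining theorem.
\end{abstract}
\maketitle

\section{Introduction}
The Kurosh subgroup theorem allows one to recover the indecomposable
components of a free product of groups.
For type~$\mathrm{II}_1$ factors, a free product may retain very little
of its components, as is seen from the work of Dykema \cite{dykema} and
from the recently announced isomorphism of the free group factors \cite{openai}.
The first positive result is due to Ozawa (Theorem~3.3 in \cite{kurosh}).
Let $\MM=\MM_1\ast\MM_2$ be a free product of finite factors, each having
an ultraweakly dense exact $C^*$-subalgebra.
He showed that an injective type~$\mathrm{II}_1$ subfactor $\QQ\subset\MM$
can be unitarily conjugated into $\MM_1$ or $\MM_2$ as soon as
$\QQ'\cap\MM$ is a non-injective factor.
His proof rests on the method of \cite{solid}, on substantial results about
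exact $C^*$-algebras and their free products, and on Popa's intertwining
theorem \cite{popam}.

Ioana, Peterson and Popa \cite{ipp} then introduced a malleable deformation
of $\MM$, and proved by a word-reduction argument that a subalgebra on which
it converges uniformly can be intertwined into a component.
Building on this, Peterson \cite{peterson} removed exactness and
injectivity of $\QQ$ from Ozawa's theorem by means of closable derivations.
Chifan and Houdayer \cite{ch} used instead Popa's spectral gap method
\cite{popao,popas}.
Further Kurosh type theorems can be found in \cite{dke,hu,ty}.
The simplest earlier proof known to us is that of \cite{ch}, completed by the
conjugacy results of \cite{ipp}.
There, spectral gap and transversality give an intertwiner at a small time
of the deformation, and malleability carries it to time one.
A computation with words and the intertwining theorem then place a corner
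of $\QQ$ in some $\MM_i$.
Finally, one controls relative commutants and patches corners together
to obtain a unitary.

The purpose of this paper is to give a shorter proof, which keeps only
the spectral gap step from this list. The statement we prove
(Theorem~\ref{thm:main}) allows arbitrary finite factors $\MM_i$ and any
diffuse $\QQ$. It follows from the works just cited, and only the proof is new.
Take a Haar unitary $u\in\QQ$. Because $\QQ'\cap\MM$ is not injective,
the powers of $u$ keep a definite part of their mass on words of bounded length
(Lemma~\ref{lem:long}).
The remaining steps are replaced by two applications of Bessel's inequality.
First, we average the projection onto the words of length at most $n$ over
the powers of $u$. For the least $n$ at which the average is non-zero, we find
a $u$-invariant right $\MM_i$-module of finite dimension
(Lemma~\ref{lem:short}).
Second, every such module has dimension \emph{at most one}
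(Lemma~\ref{lem:one}).
This bound is used twice. It shows that there is a largest such module,
which is then invariant under the relative commutant. It also shows that the
module is generated by one vector, and this vector will be the conjugating unitary.

Several ingredients are borrowed.
Lemma~\ref{lem:long} is a form of Popa's spectral gap argument
(Lemma~2.2 in \cite{popao}), applied as in \cite{ch} to an embedding
of the kind introduced in \cite{ipp}.
The principle behind Lemma~\ref{lem:short}, that bounded length produces
a finite-dimensional bimodule, is due to \cite{ipp}. Our proof of it uses
Ozawa's averaging map \cite{solid,kurosh} and the cutting of words
familiar from Haagerup's inequality \cite{haagerup}.
Lemma~\ref{lem:one} is a relative of the results on normalizers
in \cite{popa83} and in Section~1 of \cite{ipp}, and the passage from a module
to a unitary is the easiest case of Popa's argument in \cite{popam}.
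None of these results is assumed in the proof of the theorem.

The corollaries are stated in the terminology of \cite{kurosh}.

\begin{defn}
We call a factor \emph{non-prime} if it is the tensor product of two
type~$\mathrm{II}_1$ factors.
We call a finite von Neumann algebra \emph{semisolid} if all of its
type~$\mathrm{II}_1$ subalgebras have injective relative commutant.
\end{defn}

\section{Conventions and Standard Facts}\label{sec:pre}
As in \cite{kurosh}, the finite von Neumann algebras we consider have separable
predual and come with a faithful normal tracial state $\tau$.
Subalgebras are unital von Neumann subalgebras, and $E_\NN$ is the
trace preserving conditional expectation onto $\NN$.
We regard $\MM$ as a subspace of $L^2\MM$, with $\ip{x,y}=\tau(y^*x)$,
and let it act by left multiplication.
Right multiplication by $y$ is written $\rho(y)$.
Thus $\rho(x)\rho(y)^*=\rho(y^*x)$ and $\rho(\MM)'=\MM$.

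A subalgebra $\PP\subset\MM$ is \emph{injective} if there is a conditional
expectation from $\B(L^2\MM)$ onto $\PP$. This property passes to
subalgebras of $\PP$.
Every diffuse subalgebra contains a \emph{Haar unitary}, that is, a unitary
whose powers are orthonormal, and a Haar unitary generates a diffuse subalgebra.
Apart from such textbook facts and the comparison theory of projections,
we need only the following observation.

\begin{lem}\label{lem:cpt}
A compact operator $k$ commuting with a diffuse von Neumann algebra
$\A\subset\B(\hh)$ is zero.
\end{lem}
\begin{proof}
Otherwise an eigenspace of $k^*k$ carries a non-zero finite-dimensional
normal representation of $\A$, and so $\A$ has a minimal projection.
\end{proof}

\section{Free Products}\label{sec:frp}
Let $\MM=\MM_1\ast\MM_2$ be the tracial free product of finite von Neumann
algebras, and put $\hh=L^2\MM$ and $\MM_i^0=\MM_i\cap\ker\tau$.
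A \emph{reduced word} of length $n$ is a product of $n$ letters taken
alternately from $\MM_1^0$ and $\MM_2^0$. The word of length zero is $1$.
Reduced words span a $*$-algebra which is dense in $\hh$.
By freeness, two reduced words are orthogonal unless they have the same length
and the same pattern of indices, in which case
\begin{equation}\label{eq:ip}
\ip{a_1\cdots a_n,b_1\cdots b_n}=\ip{a_1,b_1}\cdots\ip{a_n,b_n}.
\end{equation}
Let $W_n$ be the projection onto the closed span of the reduced words of
length at most $n$, and $F_i$ the projection onto the closed span of those
whose final letter is in $\MM_i^0$.

Choose an orthonormal basis of $L^2\MM_i\ominus\C1$ inside $\MM_i^0$ for each $i$.
The reduced words in these letters form an orthonormal basis $X$ of $\hh$.
Let $X_i\subset X$ consist of the words which do not end in $\MM_i^0$,
including $1$. It is a basis of $(1-F_i)\hh$.
By \eqref{eq:ip}, the map $\delta_x\otimes a\mapsto xa$ identifies
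$\ell_2X_i\otimes L^2\MM_i$ with $\hh$ as a right $\MM_i$-module.
In particular,
\begin{equation}\label{eq:basis}
E_{\MM_i}(y^*x)=\delta_{x,y}1\quad\mbox{for }x,y\in X_i.
\end{equation}
We put
\[
\BB_i=\rho(\MM_i)'=\B(\ell_2X_i)\mathbin{\bar{\otimes}}\MM_i
\quad\mbox{and}\quad
\Tr_i(b)=\sum_{x\in X_i}\ip{bx,x}.
\]
The second formula makes sense for every positive $b\in\B(\hh)$,
and on $\BB_i$ it is the faithful normal semifinite trace $\Tr\otimes\tau$.
The projection $e_i$ onto $L^2\MM_i$ belongs to $\BB_i$ and satisfies
$\Tr_i(e_i)=1$ and $e_i\BB_ie_i=\MM_ie_i$.

We begin with the case where the powers of a unitary become long.

\begin{lem}\label{lem:long}
Let $u\in\MM$ be a unitary such that $\inf_{k\geq1}\|W_n(u^k)\|_2=0$ for every $n$.
Then every subalgebra $\PP\subset\MM$ commuting with $u$ is injective.
\end{lem}
\begin{proof}
Let $\tilde{\MM}=\MM\ast L^\infty[0,1]$.
For $0<r<1$, take a self-adjoint unitary $v\in L^\infty[0,1]$ of trace $r$.
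Given a reduced word $x$ with $m$ letters from $\MM_2^0$, form $\theta_r(x)$ by
replacing each such letter $b$ with $vbv$.
If we substitute $v=r+(v-r)$ and expand, we obtain $r^{2m}x$ plus multiples of
reduced words of $\MM_1\ast\MM_2\ast L^\infty[0,1]$ which contain the letter $v-r$.
Hence
\begin{equation}\label{eq:theta}
E_\MM(\theta_r(x))=r^{2m}x.
\end{equation}
In particular $\MM_1$ and $v\MM_2v$ are free, so that $\theta_r$ extends to
a trace preserving embedding of $\MM$ into $\tilde{\MM}$.
By \eqref{eq:theta}, we have
\[
\|\theta_r(a)-a\|_2^2=2\ip{a-E_\MM(\theta_r(a)),a}\to0\quad\mbox{as }r\to1
\]
for $a\in\MM$. Since $2m\geq n$ for words of length greater than $n$, we also have
$\|E_\MM(\theta_r(u^k))\|_2\le\|W_n(u^k)\|_2+r^n$ for all $n$ and $k$.
So we may choose $k=k(r)$ such that the unitary $w_r=\theta_r(u^k)$ satisfies
$\|E_\MM(w_r)\|_2\le1-r$.
As $w_r$ commutes with $\theta_r(\PP)$, we get $\|w_r^*aw_r-a\|_2\to0$ for $a\in\PP$.

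Let $\hk$ be the closed span of the reduced words of $\MM\ast L^\infty[0,1]$
whose first letter is in $L^\infty[0,1]$.
Then $L^2\tilde{\MM}=\hh\oplus(\hh\otimes\hk)$, where $\MM$ acts on
$\hh\otimes\hk$ from the left through $\hh$ and from the right through $\hk$.
For $b\in\B(\hh)$, let $\Phi_r(b)$ be the compression of
$w_r^*\bigl(0\oplus(b\otimes1)\bigr)w_r$ to the first summand $\hh$.
It commutes with $\rho(\MM)$, so $\Phi_r$ is a completely positive
contraction from $\B(\hh)$ into $\MM$.
For $a\in\PP$, we have $0\oplus(a\otimes1)=a-(a\oplus0)$, and hence
\[
\Phi_r(a)=E_\MM(w_r^*aw_r)-E_\MM(w_r)^*aE_\MM(w_r)\to a
\]
in $2$-norm. If $\Phi$ is a point-ultraweak cluster point of $\Phi_r$ as $r\to1$,
then $E_\PP\circ\Phi$ is a conditional expectation from $\B(\hh)$ onto $\PP$.
\end{proof}

In the opposite case, we find an invariant module of finite dimension.

\begin{lem}\label{lem:short}
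Let $u\in\MM$ be a Haar unitary such that $\inf_{k\geq1}\|W_n(u^k)\|_2>0$ for some $n$.
Then, for some $i$, there is a non-zero projection of finite trace in $\BB_i$
which commutes with $u$.
\end{lem}
\begin{proof}
Take a free ultrafilter $\omega$ on $\N$ and define, as an ultraweak limit,
\[
\Psi(b)=\lim_{m\to\omega}\frac1m\sum_{k=1}^m u^{-k}bu^k\quad\mbox{for }b\in\B(\hh).
\]
The map $\Psi$ is positive, its range commutes with $u$, and $\Psi(\BB_i)\subset\BB_i$.
We have $\Psi(W_0)=0$, because $u^{-k}W_0u^k$ is the projection onto $\C u^{-k}$
and these lines are mutually orthogonal.
On the other hand, $\ip{\Psi(W_n)1,1}>0$ for some $n$ by assumption.
Let $n\geq1$ be the least integer with $\Psi(W_n)\neq0$, and
put $S_i=(W_n-W_{n-1})F_i$.
Since $W_n=W_{n-1}+S_1+S_2$, there is an $i$ with $\Psi(S_i)\neq0$.

The range of $W_{n-1}+S_i$ is the closed span of the products $za$, where $z$ is
a reduced word of length less than $n$ and $a\in\MM_i$.
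It is thus a right $\MM_i$-module, and so
\[
\Psi(S_i)=\Psi(W_{n-1}+S_i)\in\BB_i.
\]
Let $Y\subset X$ be the basis of $S_i\hh$.
The words $xy^*$, for $x\in X_i$ and $y\in Y$, are reduced.
Since all $y\in Y$ have the same length, they form an orthonormal family
by \eqref{eq:ip}. Bessel's inequality gives
\[
\Tr_i(u^{-k}S_iu^k)=\sum_{x\in X_i}\sum_{y\in Y}|\ip{u^kx,y}|^2
=\sum_{x\in X_i}\sum_{y\in Y}|\ip{xy^*,u^{-k}}|^2\le1.
\]
Averaging and passing to the limit in each finite partial sum over $X_i$,
we obtain $\Tr_i(\Psi(S_i))\le1$.
For small $\varepsilon>0$, the spectral projection
$\chi_{[\varepsilon,1]}(\Psi(S_i))$ has the required properties.
\end{proof}

The next lemma corresponds to the fact that an infinite subgroup of a free product
of groups cannot preserve a finite set of two or more vertices of the Bass--Serre tree.

\begin{lem}\label{lem:one}
Let $\A\subset\MM$ be a diffuse subalgebra and fix $i\in\{1,2\}$.
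Every projection $f\in\A'\cap\BB_i$ of finite trace satisfies $\Tr_i(f)\le1$.
There is a largest such projection $f_\A$, and it commutes with $\A'\cap\MM$.
\end{lem}
\begin{proof}
Finiteness of $\Tr_i(f)$ means that $f(1-F_i)$ is a Hilbert--Schmidt operator.
Let $j\neq i$, and let $z$ be a reduced word which begins and ends in $\MM_j^0$.
Then $F_i\rho(z)F_i=0$, so that
\[
f\rho(z)f=f(1-F_i)\rho(z)f+fF_i\rho(z)(1-F_i)f
\]
is compact. It commutes with $\A$, and hence is zero by Lemma~\ref{lem:cpt}.
Since $f$ commutes with $\rho(\MM_i)$, it follows that $f\rho(z)f=0$ for every
reduced word $z$ containing a letter from $\MM_j^0$.
Therefore $f\rho(z)f=\rho(E_{\MM_i}(z))f$ for all $z$ in the span of the reduced words.
By \eqref{eq:basis}, this yields
\[
f\rho(x)\rho(y)^*f=\delta_{x,y}f\quad\mbox{for }x,y\in X_i.
\]
Thus the operators $\rho(x)^*f\rho(x)$, $x\in X_i$, are mutually orthogonal
projections, and
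\[
\Tr_i(f)=\sum_{x\in X_i}\ip{\rho(x)^*f\rho(x)1,1}\le1.
\]

The projections of finite trace in $\A'\cap\BB_i$ form an upward directed set,
because $\Tr_i(f\vee f')\le\Tr_i(f)+\Tr_i(f')$.
By normality, their supremum $f_\A$ has trace at most one.
Conjugation by a unitary of $\A'\cap\MM$ preserves this set, and so fixes $f_\A$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\MM=\MM_1\ast\MM_2$ be a free product of finite factors.
Suppose that $\QQ\subset\MM$ is a diffuse subalgebra and that
$\PP=\QQ'\cap\MM$ is a non-injective factor.
Then $w^*(\QQ\vee\PP)w\subset\MM_i$ for some $i\in\{1,2\}$ and some unitary $w\in\MM$.
\end{thm}
\begin{proof}
Let $u\in\QQ$ be a Haar unitary and $\A$ the subalgebra it generates.
Since $\PP$ is not injective, Lemmas~\ref{lem:long} and \ref{lem:short} provide
an $i$ for which $f_\A\neq0$.
The factor $\PP$ is of type~$\mathrm{II}_1$, so Lemma~\ref{lem:one} applies to it too.
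As $f_\A$ commutes with $\PP\subset\A'\cap\MM$, we have $f_\A\le f_\PP$.
Hence $f=f_\PP$ is non-zero. It commutes with $\PP$ and with $\QQ\subset\PP'\cap\MM$,
and thus with $\NN=\QQ\vee\PP$.
Note that $\NN'\cap\MM=\PP'\cap\PP=\C1$.

Since $\BB_i$ is a factor and $\Tr_i(f)\le1=\Tr_i(e_i)$, there is
$V\in\BB_i$ with $VV^*=f$ and $V^*V\le e_i$.
Put $\xi=V(1)\in L^2\MM$. Then $V(b)=\xi b$ for $b\in\MM_i$, and so $\xi\neq0$.
For $a\in\NN$, define $\pi(a)\in\MM_i$ by $V^*aV=\pi(a)e_i$.
Evaluating $aV=VV^*aV$ at the vector $1$ gives
\[
a\xi=\xi\pi(a)\quad\mbox{for }a\in\NN.
\]
Since $\pi(a^*)=\pi(a)^*$, it follows that
$a\xi\xi^*=\xi\pi(a)\xi^*=\xi\xi^*a$ in $L^1\MM$.
The spectral projections of $\xi\xi^*$ therefore lie in $\NN'\cap\MM=\C1$.
So $\xi\xi^*$ is a non-zero scalar and, $\MM$ being finite, $\xi$ is a multiple
of a unitary $w\in\MM$.
We conclude that $w^*aw=\pi(a)\in\MM_i$ for all $a\in\NN$.
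\end{proof}

For completeness, we derive the subfactor theorem and the isomorphism theorem
(Corollaries~3.4 and 3.5 in \cite{kurosh}), again without exactness.
The deductions follow Ozawa's. The first becomes shorter because
Theorem~\ref{thm:main} conjugates $\QQ$ and its commutant at once.

\begin{cor}\label{cor:sub}
Let $\MM=\MM_1\ast\MM_2$ be a free product of finite factors.
Every non-prime non-injective subfactor $\NN\subset\MM$ such that $\NN'\cap\MM$
is a factor can be unitarily conjugated into $\MM_1$ or $\MM_2$.
\end{cor}
\begin{proof}
Write $\NN=\QQ\mathbin{\bar{\otimes}}\QQ_1$ with both factors of
type~$\mathrm{II}_1$ and $\QQ_1$ non-injective.
Then $\PP=\QQ'\cap\MM$ contains $\QQ_1$ and so is non-injective.
Its center is contained in $\NN'\cap\MM\subset\PP$, and hence in the center
of $\NN'\cap\MM$, which is trivial.
Now Theorem~\ref{thm:main} applies, and $\NN\subset\QQ\vee\PP$.
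\end{proof}

The free product of two finite factors different from $\C$ is known to be
a non-injective type~$\mathrm{II}_1$ factor \cite{dykema,ueda}.
Taking $\NN=\MM$ in Corollary~\ref{cor:sub}, we see that it is prime.

The isomorphism theorem requires in addition a lemma of Popa, whose proof we include.

\begin{lem}[\cite{popa83}]\label{lem:popa}
Let $\MM=\MM_1\ast\MM_2$ be a free product of finite von Neumann algebras,
$\A\subset\MM_1$ a diffuse subalgebra, and $w\in\MM$ a unitary.
An inclusion $w^*\A w\subset\MM_i$ is possible only when $i=1$ and $w\in\MM_1$.
\end{lem}
\begin{proof}
Let $\hk$ be the closed span of the reduced words beginning in $\MM_2^0$,
together with $1$ if $i=2$. It is a right $\MM_i$-module.
The $\MM_1$-$\MM_i$ bimodule $L^2\MM_1\otimes\hk$ is identified by multiplication
with $\hh\ominus L^2\MM_1$ if $i=1$, and with $\hh$ if $i=2$.
So it suffices to show that the component $\xi$ of $w$ in this bimodule is zero.
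We have $a\xi=\xi(w^*aw)$ for every unitary $a\in\A$.
Hence the functional $b\mapsto\ip{(b\otimes1)\xi,\xi}$ on $\B(L^2\MM_1)$ is invariant
under conjugation by these unitaries.
Its density is a trace class operator commuting with $\A$, which vanishes
by Lemma~\ref{lem:cpt}.
\end{proof}

\begin{cor}
Suppose that $\MM=\MM_0\ast\cdots\ast\MM_n=\NN_0\ast\cdots\ast\NN_m$, where
$\MM_0$ and $\NN_0$ are semisolid finite factors, possibly $\C$, and all the other
components are non-prime non-injective type~$\mathrm{II}_1$ factors.
Then $n=m$ and, after renumbering, $\NN_j$ is unitarily conjugate to $\MM_j$
for each $j\geq1$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:popa}, a type~$\mathrm{II}_1$ factor which is a component of
a free product has trivial relative commutant.
In particular, $\MM_k\ast\cdots\ast\MM_n$ is a factor for $1\le k\le n$.
Fix $j\geq1$. Applying Corollary~\ref{cor:sub} repeatedly, and splitting off
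one component at a time, we find an index $i$ and a unitary $w$ with
$w^*\NN_jw\subset\MM_i$. Semisolidity excludes $i=0$.
By symmetry, $v^*\MM_iv\subset\NN_k$ for some $k$ and some unitary $v$.
Lemma~\ref{lem:popa}, applied to $\NN_j$ and the free product of the remaining
$\NN_l$, gives $k=j$ and $wv\in\NN_j$. This forces $w^*\NN_jw=\MM_i$.
Likewise, each $\MM_i$ with $i\geq1$ is conjugate to some $\NN_j$ with $j\geq1$.
By Lemma~\ref{lem:popa} again, distinct diffuse components of the same decomposition
are not conjugate, so this correspondence is a bijection.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ch}
I. Chifan and C. Houdayer,
\emph{Bass--Serre rigidity results in von Neumann algebras.}
Duke Math. J. \textbf{153} (2010), 23--54.

\bibitem{dke}
C. Ding and S. Kunnawalkam Elayavalli,
\emph{On the structure of relatively biexact group von Neumann algebras.}
arXiv:2211.05298.

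\bibitem{dykema}
K. Dykema,
\emph{Free products of hyperfinite von Neumann algebras and free dimension.}
Duke Math. J. \textbf{69} (1993), 97--119.

\bibitem{haagerup}
U. Haagerup,
\emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property.}
Invent. Math. \textbf{50} (1979), 279--293.

\bibitem{hu}
C. Houdayer and Y. Ueda,
\emph{Rigidity of free product von Neumann algebras.}
Compos. Math. \textbf{152} (2016), 2461--2492.

\bibitem{ipp}
A. Ioana, J. Peterson and S. Popa,
\emph{Amalgamated free products of weakly rigid factors and calculation of their symmetry groups.}
Acta Math. \textbf{200} (2008), 85--153.

\bibitem{openai}
OpenAI,
\emph{An isomorphism of the free group factors.}
Preprint, September 2026, github.com/openai/math.

\bibitem{solid}
N. Ozawa,
\emph{Solid von Neumann algebras.}
Acta Math. \textbf{192} (2004), 111--117.

\bibitem{kurosh}
N. Ozawa,
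\emph{A Kurosh type theorem for type $\mathrm{II}_1$ factors.}
Int. Math. Res. Not. (2006). Numbering as in arXiv:math/0401121.

\bibitem{peterson}
J. Peterson,
\emph{$L^2$-rigidity in von Neumann algebras.}
Invent. Math. \textbf{175} (2009), 417--433.

\bibitem{popa83}
S. Popa,
\emph{Orthogonal pairs of $*$-subalgebras in finite von Neumann algebras.}
J. Operator Theory \textbf{9} (1983), 253--268.

\bibitem{popam}
S. Popa,
\emph{Strong rigidity of $\mathrm{II}_1$ factors arising from malleable actions of $w$-rigid groups, I.}
Invent. Math. \textbf{165} (2006), 369--408.

\bibitem{popao}
S. Popa,
\emph{On Ozawa's property for free group factors.}
Int. Math. Res. Not. (2007). Numbering as in arXiv:math/0608451.

\bibitem{popas}
S. Popa,
\emph{On the superrigidity of malleable actions with spectral gap.}
J. Amer. Math. Soc. \textbf{21} (2008), 981--1000.

\bibitem{ty}
K. Toyosawa and Z. Yang,
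\emph{On relative biexactness of amalgamated free product von Neumann algebras.}
arXiv:2505.19508.

\bibitem{ueda}
Y. Ueda,
\emph{Factoriality, type classification and fullness for free product von Neumann algebras.}
Adv. Math. \textbf{228} (2011), 2647--2671.
\end{thebibliography}
\end{document}
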